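\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{{\rm e}}
\newcommand{\de}{{\rm d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\sing}{{\rm sing}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Singularities of minimizing $1/2$-harmonic maps]{Singularities of minimizing $1/2$-harmonic maps into spheres: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems of Millot and Pegon on minimizing $1/2$-harmonic maps into $\Sp^{m-1}$. For $m\geq3$, the singular set has codimension at least $3$. For $m=2$, the map $x/|x|$ is minimizing in the plane, it is the only non constant $0$-homogeneous minimizer up to an orthogonal transformation, and singularities in planar domains have degree $\pm1$. The minimality of $x/|x|$ follows from an explicit null Lagrangian. Higher degrees are excluded by one competitor and Littlewood's subordination principle, with no numerical integration.
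\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of $1/2$-harmonic maps began with the work of F.~Da~Lio \& T.~Rivi\`ere \cite{DR1,DR2}, who proved that these maps are smooth in dimension one. In higher dimensions singularities do occur, even for minimizers, and a partial regularity theory was developed by R.~Moser \cite{Mos} and by V.~Millot \& Y.~Sire \cite{MS}. For sphere-valued minimizers, V.~Millot \& M.~Pegon \cite{MP} then obtained much finer information. The aim of this note is to prove their results by simpler means. We first fix the setting.

Let $\Omega\subseteq\R^n$ be a bounded open set, and let $m\geq2$. For $u:\R^n\to\R^m$ measurable, put
$$\mathcal{E}(u,\Omega):=\frac{\gamma_n}{4}\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+1}}\,\de x\de y\,,\qquad \gamma_n:=\frac{\Gamma(\frac{n+1}{2})}{\pi^{\frac{n+1}{2}}}\,.$$
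We write $\widehat H^{1/2}(\Omega;\Sp^{m-1})$ for the class of maps $u:\R^n\to\Sp^{m-1}$ with $\mathcal{E}(u,\Omega)<\infty$.

\begin{definition}
We call $u\in\widehat H^{1/2}(\Omega;\Sp^{m-1})$ a \emph{minimizing $1/2$-harmonic map in $\Omega$} if $\mathcal{E}(u,\Omega)\leq\mathcal{E}(\tilde u,\Omega)$ whenever $\tilde u\in\widehat H^{1/2}(\Omega;\Sp^{m-1})$ and ${\rm spt}(\tilde u-u)\subseteq\Omega$. We call $u\in H^{1/2}_{\rm loc}(\R^n;\Sp^{m-1})$ minimizing in $\R^n$ if it is minimizing in every ball.
\end{definition}

The singular set $\sing(u)$ consists of the points of $\Omega$ having no neighborhood on which $u$ is continuous. By \cite{MS,Mos}, it has codimension at least $2$ when $u$ is minimizing. The first theorem gains one dimension when the target is not the circle.

\begin{theorem}[\cite{MP}]\label{thm1}
Let $m\geq3$, and let $u\in\widehat H^{1/2}(\Omega;\Sp^{m-1})$ be a minimizing $1/2$-harmonic map in a smooth bounded open set $\Omega\subseteq\R^n$. The set $\sing(u)$ is empty if $n\leq2$, locally finite in $\Omega$ if $n=3$, and of Hausdorff dimension at most $n-3$ if $n\geq4$.
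\end{theorem}

For the circle, the topological degree forces point singularities in the plane. The second theorem identifies their possible blow-ups.

\begin{theorem}[\cite{MP}]\label{thm2}
Set $u_\star(x):=x/|x|$. The non constant $0$-homogeneous minimizing $1/2$-harmonic maps from $\R^2$ into $\Sp^1$ are exactly the maps $x\mapsto u_\star(Ax)$ with $A\in O(2,\R)$.
\end{theorem}

The third theorem is a consequence of the second. In its statement, $\deg(u,a)$ is the winding number of $u$ along small circles centered at $a$.

\begin{theorem}[\cite{MP}]\label{thm3}
Let $u\in\widehat H^{1/2}(\Omega;\Sp^1)$ be a minimizing $1/2$-harmonic map in a smooth bounded open set $\Omega\subseteq\R^2$. Then $|\deg(u,a)|=1$ for every $a\in\sing(u)$.
\end{theorem}

Most of the work in \cite{MP} goes into Theorem~\ref{thm2}, which is the analogue of a theorem of H.~Brezis, J.M.~Coron, and E.H.~Lieb \cite{BCL} on harmonic maps from $\R^3$ into $\Sp^2$. To our knowledge, no other proof has appeared. (For a recent extension of the classification in \cite{BCL} to complex projective targets, see \cite{GGZ}.) We simplify both halves of the argument.

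In \cite{MP}, the minimality of $u_\star$ rests on the distributional Jacobian in $H^{1/2}$, on the density of maps with finitely many singularities, and on a transport inequality adapted from \cite{BCL}. We replace all three by a pointwise inequality and an integration by parts (Section~\ref{secmin}). The model here is F.H.~Lin's proof \cite{Lin}, by a null Lagrangian, that $x/|x|$ is a minimizing harmonic map. Our Lagrangian is built from functions that vanish on the target circle, so that the free boundary contributes nothing.

To exclude degrees $d\geq2$, \cite{MP} uses two families of competitors, each ending with a numerical integration. The first family keeps the zeros of a Blaschke product away from the unit circle. The second, modeled on \cite{BCL}, deforms the map to a constant by M\"obius transformations, and its cost is averaged over all directions. We keep only a deformation of the second kind, and we choose its direction instead of averaging: we push the map towards the point of the circle nearest to its value on the vertical axis. By J.E.~Littlewood's subordination principle \cite{Lit}, the cost is then at most the cost for $u_\star$ itself, whatever the degree and the position of the zeros. A short power series estimate gives $d\leq 119/60$ (Section~\ref{secuniq}). Rigidity in degree one follows from a domain variation, as in \cite{BCL,MP}.

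For Theorem~\ref{thm1} we follow \cite{MP}, and before it R.~Schoen \& K.~Uhlenbeck \cite{SU}, in showing that a homogeneous minimizer takes values in an equator and then pushing it off that equator. We do this in the upper half space, where a polynomial test function makes the sharp fractional Hardy inequality unnecessary. The reduction to an equator is due to J.C.C.~Nitsche \cite{Ni} and A.~Fraser \& R.~Schoen \cite{FS}, and the holomorphy of the resulting disc is known from \cite{BMRS,Da,MS}. We include a short proof of both facts, based on the holomorphic differentials used in those works.

No result of \cite{MP} is used. Apart from textbook material, we rely on the linear theory of the harmonic extension and on the general regularity theory for harmonic maps with free boundary \cite{HL,DS1,DS2,DG1,DG2}. Both are also the starting point of \cite{MP}, and we state what we need in Section~\ref{secprelim}.

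\subsection*{Notation}
We write $\bx=(x,x_{n+1})$ for points of $\R^{n+1}_+:=\R^n\times(0,\infty)$, and we regard $\R^n$ as the boundary of this half space. The balls of radius $R$ centered at the origin in $\R^{n+1}$ and in $\R^n$ are $B_R$ and $D_R$. We set $B_R^+:=B_R\cap\R^{n+1}_+$, $\partial^+B_R:=\partial B_R\cap\R^{n+1}_+$, and
$${\bf E}(v,B_R^+):=\frac12\int_{B_R^+}|\nabla v|^2\,\de\bx\,.$$
The unit disc of $\R^2\simeq\C$ is $\D$. Its points are $z=z_1+iz_2=\rho e^{i\theta}$, and $\de z$ is Lebesgue measure. The components of a map $v$ are $v^1,v^2,\dots$

\section{Harmonic extension \& minimizers with free boundary}\label{secprelim}

\subsection{Minimizers with free boundary}

\begin{definition}
Let $\Omega\subseteq\R^n$ be open. A bounded map $v\in H^1_{\rm loc}(\R^{n+1}_+\cup\Omega;\R^m)$ with $|v|=1$ a.e.\ on $\Omega$ is a \emph{minimizer over $\Omega$} if
$$\int_{\R^{n+1}_+}\big(|\nabla(v+\Phi)|^2-|\nabla v|^2\big)\,\de\bx\geq0$$
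for each $\Phi\in H^1(\R^{n+1}_+;\R^m)$ with compact support in $\R^{n+1}_+\cup\Omega$ such that $|v+\Phi|=1$ a.e.\ on $\Omega$. A \emph{homogeneous minimizer} is a $0$-homogeneous minimizer over $\R^n$.
\end{definition}

A minimizer is harmonic in $\R^{n+1}_+$. We let $\sing(v)$ be the set of points of $\Omega$ near which $v$ is not continuous up to the boundary. The following results are due to R.~Hardt \& F.H.~Lin \cite{HL}, F.~Duzaar \& K.~Steffen \cite{DS1,DS2}, and F.~Duzaar \& J.F.~Grotowski \cite{DG1,DG2}. They hold with any compact submanifold in place of the sphere.

\begin{theorem}\label{thmreg}
Let $v$ be a minimizer over $\Omega\subseteq\R^n$.
\begin{itemize}
\item[(i)] The map $v$ is smooth in $(\R^{n+1}_+\cup\Omega)\setminus\sing(v)$, and $\partial_{n+1}v$ is parallel to $v$ on $\Omega\setminus\sing(v)$.
\item[(ii)] If $a\in\sing(v)$, there is a sequence $r_k\downarrow0$ such that $v(a+r_k\,\cdot)$ converges strongly in $H^1(B_R^+)$, for every $R>0$, to a non constant homogeneous minimizer.
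\item[(iii)] Suppose that all $\R^m$-valued homogeneous minimizers over $\R^j$ are constant for $j=1,\dots,\ell$. Then $\sing(v)$ is empty if $n\leq\ell$, locally finite in $\Omega$ if $n=\ell+1$, and of Hausdorff dimension at most $n-\ell-1$ if $n\geq\ell+2$.
\end{itemize}
\end{theorem}

Item (ii) is the usual combination of the monotonicity formula, compactness \cite[Theorem~2.2]{DG1}, and small energy regularity \cite[Theorem~3.4]{HL}; see \cite[Section~3.5]{HL}. Item (iii) is Federer's dimension reduction \cite[Theorem~3.6]{HL}. Its hypothesis always holds for $\ell=1$, because a non constant $0$-homogeneous map on a half plane has infinite energy near the origin. In particular, $\sing(v)$ is locally finite when $n=2$.

\subsection{Harmonic extension}

Let $u^\e$ denote the Poisson integral of a bounded map $u:\R^n\to\R^m$. We recall two linear facts from \cite[Section~2]{MS}, for a smooth bounded open set $\Omega$. First, if $\mathcal{E}(u,\Omega)<\infty$, then $u^\e\in H^1_{\rm loc}(\R^{n+1}_+\cup\Omega)$ has trace $u$ on $\Omega$, and
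$$\int_{\R^{n+1}_+}\nabla u^\e\cdot\nabla\Phi\,\de\bx=\frac{\gamma_n}{2}\iint_{\R^n\times\R^n}\frac{(u(x)-u(y))\cdot(h(x)-h(y))}{|x-y|^{n+1}}\,\de x\de y$$
for every $\Phi\in H^1(\R^{n+1}_+;\R^m)$ with compact support in $\R^{n+1}_+\cup\Omega$, where $h$ is the trace of $\Phi$. Second, if $h\in H^{1/2}(\R^n;\R^m)$ is supported in $\Omega$, then $\mathcal{E}(h,\Omega)=\frac12\int|\nabla h^\e|^2$, and $h^\e$ has the least Dirichlet energy among the extensions of $h$. Expanding the squares, we get for $u$, $\Phi$, and $h$ as above,
\begin{multline}\label{transfer}
\frac12\int_{\R^{n+1}_+}\big(|\nabla(u^\e+\Phi)|^2-|\nabla u^\e|^2\big)\,\de\bx\\
=\mathcal{E}(u+h,\Omega)-\mathcal{E}(u,\Omega)+\frac12\int_{\R^{n+1}_+}\big(|\nabla\Phi|^2-|\nabla h^\e|^2\big)\,\de\bx\,.
\end{multline}

Item (i) of the next lemma is \cite[Proposition~4.9]{MS}. Item (ii) is the easy, whole space case of \cite[Theorem~3.6]{MP}, and it is all that we need.

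\begin{lemma}\label{lemtransfer}
{\rm(i)} If $u$ is a minimizing $1/2$-harmonic map in a smooth bounded open set $\Omega$, then $u^\e$ is a minimizer over $\Omega$, and $\sing(u)\subseteq\sing(u^\e)$.

{\rm(ii)} If $u\in H^{1/2}_{\rm loc}(\R^n;\Sp^{m-1})$ and $u^\e$ is a minimizer over $\R^n$, then $u$ is a minimizing $1/2$-harmonic map in $\R^n$.
\end{lemma}

\begin{proof}
The last integral in \eqref{transfer} is nonnegative, so $u^\e$ is a minimizer in case (i). The inclusion of the singular sets is immediate.

For (ii), let $u+h$ be a competitor in some ball. The difference $\mathcal{E}(u+h,\Omega)-\mathcal{E}(u,\Omega)$ has the same value $\delta$ for all balls $\Omega$ containing ${\rm spt}(h)$. Fix $\chi\in C^\infty_c(B_2)$ equal to $1$ on $B_1$, and set $\Phi_R(\bx):=\chi(\bx/R)h^\e(\bx)$. For $R$ large, $\Phi_R$ has trace $h$, so \eqref{transfer} with $\Omega=D_{3R}$ gives
$$0\leq\delta+\frac12\int_{\R^{n+1}_+}\big(|\nabla\Phi_R|^2-|\nabla h^\e|^2\big)\,\de\bx\,.$$
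As $h$ is bounded with compact support, $h^\e(\bx)=O(|\bx|^{-n})$ at infinity. Hence $\int|h^\e|^2|\nabla(\chi(\cdot/R))|^2=O(R^{-n-1})$, and $\nabla\Phi_R\to\nabla h^\e$ in $L^2$ as $R\to\infty$. Thus $\delta\geq0$.
\end{proof}

\section{Minimizing $1/2$-harmonic maps into a sphere}

\subsection{Profiles of homogeneous minimizers}

Let $n=2$. The inverse stereographic projection
$$S(z):=\frac{(2z_1,\,2z_2,\,1-|z|^2)}{1+|z|^2}$$
maps $\D$ conformally onto $\partial^+B_1$. It pulls the area measure back to $2\pi\mu$, where
$$\de\mu:=\frac{2\,\de z}{\pi(1+|z|^2)^2}$$
is a rotation invariant probability measure on $\D$. If a map $V$ on $B_R^+$ is written as $V(rS(z))=W(r,z)$, then polar coordinates and conformal invariance give
\begin{equation}\label{polar}
{\bf E}(V,B_R^+)=\int_0^R\left(\frac12\int_\D|\nabla_zW|^2\,\de z+\pi r^2\int_\D|\partial_rW|^2\,\de\mu\right)\de r\,.
\end{equation}
The \emph{profile} of a $0$-homogeneous map $v$ is $w:=v\circ S$. Again by conformal invariance, $v$ is harmonic in $\R^3_+$ if and only if $w$ is harmonic in $\D$.

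Let $\mathcal{B}_d$ be the class of maps $f\in C^\infty(\overline\D;\C)$ which are holomorphic in $\D$ and map $\partial\D$ to itself with degree $d$. (These are the Blaschke products with $d$ factors.) By the Cauchy--Riemann equations and Stokes' formula,
\begin{equation}\label{area}
\frac12\int_\D|\nabla f|^2\,\de z=\int_\D\det\nabla f\,\de z=\pi d\qquad\forall f\in\mathcal{B}_d\,.
\end{equation}

\begin{lemma}\label{lemprofile}
Let $v:\R^3_+\to\R^m$ be a non constant homogeneous minimizer. After an orthogonal transformation of $\R^m$, its profile $w$ takes values in $\R^2\times\{0\}\simeq\C$ and belongs to $\mathcal{B}_d$ for some $d\geq1$.
\end{lemma}

\begin{proof}
The set $\sing(v)$ is locally finite and invariant under dilations, so it is contained in $\{0\}$. By Theorem~\ref{thmreg}(i), the harmonic map $w$ is smooth on $\overline\D$, and its boundary values $g(\theta):=w(e^{i\theta})$ satisfy
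$$|g|=1\,,\qquad \partial_\rho w(e^{i\theta})=\lambda(\theta)g(\theta)$$
for a smooth real function $\lambda$. The function $|w|^2$ is subharmonic and not constant, so $\lambda>0$ by Hopf's lemma.
\vskip3pt

\noindent{\it Step 1.} The $\C^m$-valued maps $\varphi:=2z\partial_zw$ and $\psi:=\partial_\theta\varphi=iz\partial_z\varphi$ are holomorphic and vanish at $0$. On $\partial\D$,
$$\varphi=\lambda g-ig'\,,\qquad\psi=(\lambda g)'-ig''\,.$$
Extend the scalar product bilinearly to $\C^m$. We use twice the fact that a holomorphic function which is real on $\partial\D$ and zero at $0$ vanishes identically. Since $g\cdot g'=0$, the function $\varphi\cdot\varphi$ is real on $\partial\D$. It therefore vanishes, which means that $|g'|=\lambda$. Consequently $g\cdot g''=-\lambda^2$ and $g'\cdot g''=\lambda\lambda'$, so that $(\lambda g)'\cdot g''=0$. Thus $\psi\cdot\psi$ is real on $\partial\D$ and vanishes as well, which means that
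$$|g''|^2=|(\lambda g)'|^2=(\lambda')^2+\lambda^4\,.$$

\noindent{\it Step 2.} Let $\tau:=g'/\lambda$ be the unit tangent. As $g''=\lambda'\tau+\lambda\tau'$, the last identity says that $|\tau'|=\lambda$. Since also $\tau'\cdot g=-\tau\cdot g'=-\lambda$, we must have $\tau'=-\lambda g$. Solving the linear system $g'=\lambda\tau$, $\tau'=-\lambda g$ gives
$$g=(\cos\Lambda)\,g(0)+(\sin\Lambda)\,\tau(0)\,,\qquad\Lambda(\theta):=\int_0^\theta\lambda\,.$$
Send $g(0)$ and $\tau(0)$ to the first two basis vectors by an orthogonal transformation. Then $g$, and hence $w$, takes values in $\R^2\times\{0\}$, which we now identify with $\C$. The map $g=e^{i\Lambda}$ has degree $d=\Lambda(2\pi)/2\pi\geq1$. Finally, the harmonic function $2\bar z\partial_{\bar z}w$ equals $\lambda g+ig'=0$ on $\partial\D$, so $w$ is holomorphic.
\end{proof}

For $v$ as in Lemma~\ref{lemprofile}, minimality together with \eqref{polar} and \eqref{area} yields
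\begin{equation}\label{compare}
\pi dR={\bf E}(v,B_R^+)\leq{\bf E}(V,B_R^+)
\end{equation}
for every $V\in H^1(B_R^+;\R^m)$ with $V=v$ on $\partial^+B_R$ and $|V|=1$ on $D_R$.

\subsection{Proof of Theorem \ref{thm1}}

By Lemma~\ref{lemtransfer}(i) and Theorem~\ref{thmreg}(iii) with $\ell=2$, the theorem reduces to the following statement.

\begin{proposition}
For $m\geq3$, every homogeneous minimizer $v:\R^3_+\to\R^m$ is constant.
\end{proposition}

\begin{proof}
Suppose not, and take $w\in\mathcal{B}_d$ as in Lemma~\ref{lemprofile}. For $t>0$ and $0<r\leq1$, set $\alpha(r):=t(1-r)^2$ and
$$W(r,z):=\big(w(z)\cos\alpha(r),\,\sin\alpha(r),\,0\big)\in\C\times\R\times\R^{m-3}\,.$$
The corresponding map $V$ is admissible in \eqref{compare} with $R=1$, and $|\partial_rW|\leq|\alpha'|$ because $|w|\leq1$. By \eqref{polar} and \eqref{area},
$$d\leq\int_0^1\big(d\cos^2\alpha+r^2|\alpha'|^2\big)\,\de r\,,\quad\text{that is,}\quad d\int_0^1\sin^2\alpha\,\de r\leq\int_0^1r^2|\alpha'|^2\,\de r\,.$$
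Dividing by $t^2$ and letting $t\to0$, we get $d/5\leq2/15$. This contradicts $d\geq1$.
\end{proof}

\section{Minimizing $1/2$-harmonic maps into the circle}

Throughout this section $n=m=2$. We let
$$v_\star(\bx):=S^{-1}\Big(\frac{\bx}{|\bx|}\Big)=\frac{x}{|\bx|+x_3}$$
be the $0$-homogeneous map with profile $w(z)=z$. It is bounded and harmonic, and its boundary values away from $0$ are $u_\star$. Hence $v_\star=u_\star^\e$. By \eqref{polar}, $v_\star\in H^1(B_R^+)$ for all $R$, so that $u_\star\in H^{1/2}_{\rm loc}(\R^2)$.

\subsection{Proof of Theorem \ref{thm2}, part 1: minimality}\label{secmin}

The map $S=(S^1,S^2,S^3)$ has unit length. Therefore the Lagrangian
$$L(V):=S(V)\cdot(\nabla V^1\times\nabla V^2)\,,$$
defined for $\R^2$-valued maps $V$, satisfies
\begin{equation}\label{calib}
L(V)\leq|\nabla V^1|\,|\nabla V^2|\leq\tfrac12|\nabla V|^2\,.
\end{equation}
Equality holds for $V=v_\star$. Indeed, $v_\star$ is constant on rays and conformal on half spheres, so $\nabla v_\star^1$ and $\nabla v_\star^2$ have equal lengths and are orthogonal to each other and to $\bx$. Checking the orientation on the vertical axis, we find
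$$\nabla v_\star^1\times\nabla v_\star^2=\tfrac12|\nabla v_\star|^2\,\frac{\bx}{|\bx|}=\tfrac12|\nabla v_\star|^2\,S(v_\star)\,.$$
The point is that $L$ is a null Lagrangian for the free boundary problem.

\begin{lemma}\label{lemnull}
Among maps $V\in H^1(B_R^+;\overline\D)$ with $|V|=1$ a.e.\ on $D_R$, the integral $\int_{B_R^+}L(V)\,\de\bx$ depends only on the trace of $V$ on $\partial^+B_R$.
\end{lemma}

\begin{proof}
Write $J_k(f,g)$ for the $k$-th component of $\nabla f\times\nabla g$. For $f,g\in H^1(B_R)$, the integral of $J_k(f,g)$ over the full ball $B_R$ depends only on the traces of $f$ and $g$ on $\partial B_R$. Indeed, $J_k$ is bilinear and antisymmetric, and its integral vanishes when $f\in H^1_0(B_R)$, by density and the identity $\nabla f\times\nabla g={\rm curl}(f\nabla g)$.

Consider the smooth functions
$$p(z):=\log\frac{1+|z|^2}{2}\,,\qquad q(z):=\int_0^{z_1}S^3(t+iz_2)\,\de t\,.$$
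We have $\partial_1p=S^1$, $\partial_2p=S^2$, and $\partial_1q=S^3$, so the chain rule gives
$$L(V)=J_1\big(p(V),V^2\big)+J_2\big(V^1,p(V)\big)+J_3\big(q(V),V^2\big)\,.$$
Since $p=0$ on $\Sp^1$, the function $p(V)$ has zero trace on $D_R$. Its extension $P$ by zero to the lower half ball thus belongs to $H^1(B_R)$. Extend $V$ to $B_R$ by even reflection. Then $J_3(q(V),V^2)$ is even in $x_3$, as it involves horizontal derivatives only. Hence
$$\int_{B_R^+}L(V)\,\de\bx=\int_{B_R}\Big(J_1(P,V^2)+J_2(V^1,P)+\tfrac12J_3\big(q(V),V^2\big)\Big)\,\de\bx\,.$$
The traces of $P$, $V$, and $q(V)$ on $\partial B_R$ are determined by that of $V$ on $\partial^+B_R$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}: minimality]
Let $V\in H^1(B_R^+;\R^2)$ satisfy $V=v_\star$ on $\partial^+B_R$ and $|V|=1$ on $D_R$. Composing $V$ with the nearest point projection onto $\overline\D$ keeps these conditions and does not increase the energy, so we may assume that $|V|\leq1$. By \eqref{calib} and Lemma~\ref{lemnull},
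$${\bf E}(V,B_R^+)\geq\int_{B_R^+}L(V)\,\de\bx=\int_{B_R^+}L(v_\star)\,\de\bx={\bf E}(v_\star,B_R^+)\,.$$
As $R$ is arbitrary, $v_\star$ is a minimizer over $\R^2$. By Lemma~\ref{lemtransfer}(ii), $u_\star$ is minimizing in $\R^2$, and so is $u_\star(A\,\cdot)=Au_\star$ for every $A\in O(2,\R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}, part 2: uniqueness}\label{secuniq}

For $-1<s<1$, consider the automorphisms of the disc and their velocities
$$M_s(z):=\frac{z+s}{1+sz}\,,\qquad F_s(z):=\partial_sM_s(z)=\frac{1-z^2}{(1+sz)^2}\,.$$
Note that $M_s^{-1}=M_{-s}$, and that $M_s(z)\to1$ as $s\uparrow1$ for each $z\in\D$. The next lemma bounds the cost of this deformation independently of the degree.

\begin{lemma}\label{lemsub}
If $\omega:\D\to\D$ is holomorphic and $\omega(0)=0$, then
$$\int_0^1\!\!\int_\D|F_s\circ\omega|^2\,\de\mu\,\de s\leq\int_0^1\!\!\int_\D|F_s|^2\,\de\mu\,\de s\leq\frac{119}{60}\,.$$
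\end{lemma}

\begin{proof}
The first inequality is Littlewood's principle, whose proof we recall. Fix $s,\rho\in(0,1)$, and let $U$ be the harmonic function in $D_\rho$ equal to $|F_s|^2$ on $\partial D_\rho$. We have $|F_s|^2\leq U$ in $\overline{D_\rho}$ by subharmonicity, and $|\omega(z)|\leq|z|$ by the Schwarz lemma. As $U\circ\omega$ is harmonic in $D_\rho$,
$$\int_0^{2\pi}|F_s(\omega(\rho e^{i\theta}))|^2\,\de\theta\leq\int_0^{2\pi}U(\omega(\rho e^{i\theta}))\,\de\theta=2\pi U(0)=\int_0^{2\pi}|F_s(\rho e^{i\theta})|^2\,\de\theta\,.$$
Since $\mu$ is rotation invariant, it remains to integrate in $\rho$ and $s$. The second inequality is Lemma~\ref{lemseries}.
\end{proof}

\begin{proposition}\label{propuniq}
Every non constant homogeneous minimizer $v:\R^3_+\to\R^2$ has the form $v=Av_\star$ with $A\in O(2,\R)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemprofile}, we may assume that the profile $w$ belongs to $\mathcal{B}_d$ with $d\geq1$. After a rotation of the target, we may also assume that $a:=w(0)\in[0,1)$. Then
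$$w=M_a\circ\omega\,,\quad\text{where }\omega:=M_{-a}\circ w\in\mathcal{B}_d\text{ and }\omega(0)=0\,.$$

\noindent{\it Step 1: $d=1$.} Fix $R>1$, and set
$$\kappa:=\frac{(1-a)R}{R-1}\,,\qquad s(r):=1-\kappa\Big(1-\frac1r\Big)\,.$$
The function $s$ decreases from $1$ to $a$ on $[1,R]$, and $r^2|s'(r)|=\kappa$. Define $V$ on $B_R^+$ by
$$V(rS(z)):=\begin{cases}1&\text{if }r\leq1\,,\\ M_{s(r)}(\omega(z))&\text{if }1<r\leq R\,.\end{cases}$$
For $1<r\leq R$, we have $M_{s(r)}\circ\omega\in\mathcal{B}_d$. By \eqref{polar}, \eqref{area}, and Lemma~\ref{lemsub}, the energy of $V$ in the shell $\{1<|\bx|<R\}\cap\R^3_+$ equals
\begin{align*}
\pi d(R-1)+\pi\int_1^Rr^2|s'(r)|^2\int_\D|F_{s(r)}\circ\omega|^2\,\de\mu\,\de r
&=\pi d(R-1)+\pi\kappa\int_a^1\!\!\int_\D|F_s\circ\omega|^2\,\de\mu\,\de s\\
&\leq\pi d(R-1)+\frac{119\,\pi R}{60(R-1)}\,.
\end{align*}
In this shell $V$ is smooth and bounded with finite energy, and it tends to $1$ along each ray as $r\downarrow1$. Hence $V\in H^1(B_R^+;\R^2)$. Moreover, $|V|=1$ a.e.\ on $D_R$ and $V=v$ on $\partial^+B_R$. Inequality \eqref{compare} now gives $d\leq\frac{119}{60}\frac{R}{R-1}$. Letting $R\to\infty$, we obtain $d<2$.
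\vskip3pt

\noindent{\it Step 2: $a=0$.} By the argument principle, $\omega(z)/z$ has no zero. It has modulus one on $\partial\D$, so it is constant. After a rotation of the variable $x$, we may thus assume that $w=M_a$.

Take $\eta\in C^\infty_c([0,1))$ equal to $1$ near $0$. For small $|t|$, the map $\bx\mapsto\bx+t\eta(|\bx|)e_1$ is a diffeomorphism of the closed half space, equal to the identity outside $B_1$. Composing $v$ with it gives a competitor, so the first variation vanishes:
$$\int_{B_1^+}\eta'(|\bx|)\Big(\partial_1v\cdot\partial_rv-\frac{x_1}{2|\bx|}|\nabla v|^2\Big)\,\de\bx=0\,.$$
Here $\partial_rv=0$, and $|\nabla v|^2$ is homogeneous of degree $-2$. As $\int_0^1\eta'=-1$, conformal invariance gives
$$0=\int_{\partial^+B_1}x_1|\nabla v|^2\,\de\mathcal{H}^2=\int_\D S^1|\nabla w|^2\,\de z=4(1-a^2)^2\int_\D\frac{z_1\,\de z}{(1+|z|^2)\,|1+az|^4}\,.$$
If $a>0$, then $|1+az|>|1-a\bar z|$ whenever $z_1>0$, and pairing $z$ with $-\bar z$ shows that the last integral is negative. Hence $a=0$ and $v=v_\star$.

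Finally, $v_\star(Ax,x_3)=Av_\star(\bx)$ for $A\in O(2,\R)$, so undoing the normalizations yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}: uniqueness]
Let $u$ be a non constant $0$-homogeneous minimizing $1/2$-harmonic map from $\R^2$ into $\Sp^1$. By Lemma~\ref{lemtransfer}(i), applied in every ball, $u^\e$ is a non constant homogeneous minimizer. Proposition~\ref{propuniq} gives $u^\e=Av_\star$, and taking traces we get $u=Au_\star=u_\star(A\,\cdot)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Suppose that $V\in H^1(B_1^+;\R^2)$ is smooth in $\overline{B_1^+}\setminus\{0\}$, with $|V|=1$ on $D_1\setminus\{0\}$. By Stokes' formula, the flux of
$$\nabla V^1\times\nabla V^2=\tfrac12\,{\rm curl}(V^1\nabla V^2-V^2\nabla V^1)$$
through $\partial^+B_r$ equals $\pi\deg(V_{|D_1},0)$ for each $r\in(0,1)$. Integrating in $r$, we obtain
\begin{equation}\label{degree}
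\deg(V_{|D_1},0)=\frac1\pi\int_{B_1^+}(\nabla V^1\times\nabla V^2)\cdot\frac{\bx}{|\bx|}\,\de\bx\,.
\end{equation}
The right hand side is continuous under strong convergence in $H^1(B_1^+)$.

Now let $a\in\sing(u)$. By Lemma~\ref{lemtransfer}(i), $u^\e$ is a minimizer over $\Omega$, and $a$ belongs to the locally finite set $\sing(u^\e)$. By Theorem~\ref{thmreg}(ii) and Proposition~\ref{propuniq}, a sequence of rescalings $v_k:=u^\e(a+r_k\,\cdot)$ converges strongly in $H^1(B_1^+)$ to $Av_\star$, for some $A\in O(2,\R)$. Formula \eqref{degree} applies to $v_k$ for $k$ large, and its left hand side is then $\deg(u,a)$. It also applies to $Av_\star$. In the limit we find $\deg(u,a)=\deg(Au_\star,0)=\det A=\pm1$. \qed

\appendix

\section{}

We prove here the bound used in Lemma~\ref{lemsub}. The inner integral below is evaluated in closed form in the appendix of \cite{MP}, where it enters the first family of competitors. For our purpose a rough estimate of its series is enough.

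\begin{lemma}\label{lemseries}
We have $\displaystyle I:=\int_0^1\!\!\int_\D|F_s|^2\,\de\mu\,\de s\leq\frac{119}{60}$.
\end{lemma}

\begin{proof}
Expand $F_s(z)=\sum_{k\geq0}c_k(s)z^k$, where $c_0=1$, $c_1=-2s$, and
$$c_k=(-s)^{k-2}\big((k+1)s^2-(k-1)\big)\qquad\text{for }k\geq2\,.$$
The powers of $z$ are orthogonal in $L^2(\mu)$, so $I=\sum_{k\geq0}b_k\mu_k$ with
$$b_k:=\int_0^1c_k(s)^2\,\de s\,,\qquad\mu_k:=\int_\D|z|^{2k}\,\de\mu=\int_0^1\frac{2t^k}{(1+t)^2}\,\de t\,.$$
We have $\mu_0=1$ and $\mu_1=2\log2-1<\frac25$. The inequality $(1+t)^2\geq4t$ gives $\mu_k\leq\frac1{2k}$ for $k\geq1$. Next, $b_0=1$, $b_1=\frac43$, and for $k\geq2$,
$$b_k=\frac{(k+1)^2}{2k+1}-\frac{2(k^2-1)}{2k-1}+\frac{(k-1)^2}{2k-3}=\frac{8k^2-8k-4}{(4k^2-1)(2k-3)}\,.$$
In particular $b_2=\frac45$. Moreover $b_k\leq\frac1{k-1}$ for $k\geq2$, because
$$(4k^2-1)(2k-3)-(k-1)(8k^2-8k-4)=4k^2-6k-1>0\,.$$
Altogether,
\[
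I\leq1+\frac43\cdot\frac25+\frac45\cdot\frac14+\sum_{k\geq3}\frac1{2k(k-1)}=1+\frac8{15}+\frac15+\frac14=\frac{119}{60}\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRS} L.~Berlyand, P.~Mironescu, V.~Rybalko, E.~Sandier, Minimax critical points in Ginzburg--Landau problems with semi-stiff boundary conditions: existence and bubbling, \emph{Comm. Partial Differential Equations} {\bf 39} (2014), 946--1005.

\bibitem{BCL} H.~Brezis, J.M.~Coron, E.H.~Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} {\bf 107} (1986), 649--705.

\bibitem{Da} F.~Da~Lio, Compactness and bubble analysis for $1/2$-harmonic maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 32} (2015), 201--224.

\bibitem{DR1} F.~Da~Lio, T.~Rivi\`ere, Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres, \emph{Anal. PDE} {\bf 4} (2011), 149--190.

\bibitem{DR2} F.~Da~Lio, T.~Rivi\`ere, Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps, \emph{Adv. Math.} {\bf 227} (2011), 1300--1348.

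\bibitem{DG1} F.~Duzaar, J.F.~Grotowski, Energy minimizing harmonic maps with an obstacle at the free boundary, \emph{Manuscripta Math.} {\bf 83} (1994), 291--314.

\bibitem{DG2} F.~Duzaar, J.F.~Grotowski, A mixed boundary value problem for energy minimizing harmonic maps, \emph{Math. Z.} {\bf 221} (1996), 153--167.

\bibitem{DS1} F.~Duzaar, K.~Steffen, A partial regularity theorem for harmonic maps at a free boundary, \emph{Asymptotic Anal.} {\bf 2} (1989), 299--343.

\bibitem{DS2} F.~Duzaar, K.~Steffen, An optimal estimate for the singular set of a harmonic map in the free boundary, \emph{J. Reine Angew. Math.} {\bf 401} (1989), 157--187.

\bibitem{FS} A.~Fraser, R.~Schoen, Uniqueness theorems for free boundary minimal disks in space forms, \emph{Int. Math. Res. Not.} (2015), no.~17, 8268--8274.

\bibitem{GGZ} M.~Gianocca, A.~Guerra, D.~Ziener, Minimizing tangent maps into complex projective space, preprint (2026), arXiv:2610.13214.

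\bibitem{HL} R.~Hardt, F.H.~Lin, Partially constrained boundary conditions with energy minimizing mappings, \emph{Comm. Pure Appl. Math.} {\bf 42} (1989), 309--334.

\bibitem{Lin} F.H.~Lin, A remark on the map $x/|x|$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 305} (1987), 529--531.

\bibitem{Lit} J.E.~Littlewood, On inequalities in the theory of functions, \emph{Proc. London Math. Soc. (2)} {\bf 23} (1925), 481--519.

\bibitem{MP} V.~Millot, M.~Pegon, Minimizing $1/2$-harmonic maps into spheres, \emph{Calc. Var. Partial Differential Equations} {\bf 59} (2020), Paper No.~55; arXiv:1901.05790.

\bibitem{MS} V.~Millot, Y.~Sire, On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres, \emph{Arch. Ration. Mech. Anal.} {\bf 215} (2015), 125--210.

\bibitem{Mos} R.~Moser, Intrinsic semiharmonic maps, \emph{J. Geom. Anal.} {\bf 21} (2011), 588--598.

\bibitem{Ni} J.C.C.~Nitsche, Stationary partitioning of convex bodies, \emph{Arch. Rational Mech. Anal.} {\bf 89} (1985), 1--19.

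\bibitem{SU} R.~Schoen, K.~Uhlenbeck, Regularity of minimizing harmonic maps into the sphere, \emph{Invent. Math.} {\bf 78} (1984), 89--100.

\end{thebibliography}

\end{document}
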